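\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Sch}{\mathcal S}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pord}{\operatorname{pord}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Asai integrals and determinantal varieties]
{Poles of archimedean Asai integrals and determinantal varieties}
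\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 14M12, 22E45}
\keywords{Asai $L$-functions, exceptional poles, Capelli identity}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$. For every $k\le n$, we find the exact order of each pole of the Flicker integrals of $\pi$ truncated to $\GL_k(\R)$. It is the dimension of the locus of rank at most $k$ in a space of matrices read off from the Langlands parameter. The case $k=n-1$ gives an explicit list of the exceptional poles. We also write $L(s,\pi,\As)^{-1}$ as a least common multiple of inverse exceptional factors, with no assumption of general position.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Cogdell and Piatetski-Shapiro \cite{CPS2017} analyze a non-archimedean Rankin--Selberg $L$-factor by truncating its zeta integrals to smaller and smaller general linear groups. The poles whose order drops at the first step are the exceptional poles. When the derivatives of the representations are completely reducible, the later steps are governed by the exceptional poles of their constituents. Matringe \cite{Mat2009} carried this method over to Asai $L$-factors.

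The archimedean Rankin--Selberg case is treated in \cite{Chai2015,JNY2026}. For the Asai $L$-function of $\GL_n(\C)$, Yadav \cite{Yad2026} characterized exceptional poles by the existence of an equivariant functional. For representations in general position, he listed these poles and recovered the $L$-function from the derivatives. General position requires, among other things, that no two parameters of the representation differ by an integer, and it forces the derivatives to split. In this paper we remove that hypothesis, and we compute the effect of every step of the truncation.

Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$, so that
\[
\pi=\chi_1\times\cdots\times\chi_n,\qquad \chi_i(z)=z^{a_i}\bar z^{b_i},\qquad a_i-b_i\in\Z .
\]
Let $\W(\pi)$ be its Whittaker model for a nontrivial unitary character $\psi$ of $\C/\R$. For $1\le k\le n$, let $\mathcal J_k(\pi)$ be the family of integrals
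\[
I_k(s,W,\Phi)=\int_{N_k(\R)\backslash\GL_k(\R)}
W\begin{pmatrix}g&\\&1_{n-k}\end{pmatrix}\Phi(e_kg)\,|\det g|_\R^{s-(n-k)}\,dg .
\]
Here $W\in\W(\pi)$, $\Phi$ is in the Schwartz space $\Sch(\R^k)$, $N_k$ is the upper triangular unipotent subgroup, and $e_k=(0,\dots,0,1)$. For $k=n$ these are the Flicker integrals \cite{Fli1993}, and their poles are those of $L(s,\pi,\As)$ by \cite{BP2021,JY2026}.

The function $L(s,\pi,\As)$ has one Gamma factor for each unordered pair $\{i,j\}$, where $i=j$ is allowed. Given $s_0\in\C$, put $\varepsilon_i=-1$ if $s_0+2a_i$ is an odd integer, and $\varepsilon_i=1$ otherwise. Let $V(s_0)$ be the space of complex $n\times n$ matrices $X$ such that
\[
X_{ji}=\varepsilon_iX_{ij},\qquad
X_{ij}=0\ \text{ unless the factor of $\{i,j\}$ has a pole at $s_0$}.
\]
Its dimension is the order of the pole of $L(s,\pi,\As)$ at $s_0$. Our main result shows that truncation corresponds to bounding the rank.

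\begin{thm}\label{main}
Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$, let $1\le k\le n$, and let $s_0\in\C$. The maximal order of a pole at $s_0$ in the family $\mathcal J_k(\pi)$ is
\[
d_k(s_0)=\dim\{X\in V(s_0):\operatorname{rank}X\le k\}.
\]
\end{thm}

A combinatorial formula for $d_k(s_0)$ is given in \eqref{eq:dk}.

Let $\Sch^m\subset\Sch(\R^n)$ consist of the functions vanishing to order at least $m$ at $0$. At a pole $s_0$ of $L(s,\pi,\As)$, let $B_{s_0}(W,\Phi)$ be the coefficient of $(s-s_0)^{-d_n(s_0)}$ in $I_n(s,W,\Phi)$. As in \cite{Yad2026}, the pole is \emph{exceptional of level $m$} if $B_{s_0}$ is zero on $\W(\pi)\times\Sch^{m+1}$ and nonzero on $\W(\pi)\times\Sch^m$. Taking $k=n-1$ in Theorem~\ref{main} yields the following classification.

\begin{thm}\label{class}
Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$. For $s_0\in\C$ and $m\in\Z_{\ge0}$, the following are equivalent:
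\begin{enumerate}[label=$(\roman*)$]
\item $s_0$ is an exceptional pole of level $m$.
\item $\operatorname{Hom}_{\GL_n(\R)}\bigl(\pi\widehat\otimes\operatorname{Sym}^m(\C^n),|\det|_\R^{-s_0}\bigr)\ne0$.
\item $V(s_0)$ contains an invertible matrix, and $m=-ns_0-\sum_i(a_i+b_i)$.
\item There is an involution $w\in S_n$ such that the numbers $-(s_0+a_i+b_{w(i)})$ are nonnegative integers with sum $m$, and $s_0+2a_i\in2\Z$ whenever $w(i)=i$.
\end{enumerate}
\end{thm}

The equivalence of $(i)$ and $(ii)$ is \cite[Theorem~1.1]{Yad2026}, which rests on \cite{CSW2026}. Condition $(iv)$ was obtained in \cite[Theorem~5.1]{Yad2026} for $\pi$ in general position. In $(iv)$ it suffices to test one explicit involution, the standard pairing of Section~\ref{s3}.

For $T\subseteq\{1,\dots,n\}$, let $\pi_T$ be the product of the $\chi_i$ with $i\in T$. In Section~\ref{s6} we define a product $L_{\rm ex}(s,\pi,T)$ of $\Gamma_\R$-factors whose poles are the exceptional poles $z$ of $\pi_T$. The order at $z$ is that of $L(s,\pi_T,\As)$ plus an explicit integer $\nu_T(z)$. We also define the product $L_k(s,\pi,\As)$ of $\Gamma_\R$-factors whose pole orders are the $d_k(z)$.

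\begin{thm}\label{lcm}
Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$, and let $1\le k\le n$. The quotients $I_k(s,W,\Phi)/L_k(s,\pi,\As)$ are entire and have no common zero, and
\[
L_k(s,\pi,\As)^{-1}=\underset{1\le|T|\le k}{\operatorname{l.c.m.}}\ L_{\rm ex}(s,\pi,T)^{-1}.
\]
Moreover, $L_n(s,\pi,\As)=L(s,\pi,\As)$.
\end{thm}

In general position all the $\nu_T(z)$ vanish, and the case $k=n$ is \cite[Theorem~1.2]{Yad2026}. In general they cannot be dropped: the formula of that theorem fails for $1\times1\times1$ (Example~\ref{ex}).

The proof of Theorem~\ref{main} deforms $\pi$ in the principal series. Its key point is that a Capelli element of $\mathfrak{gl}_k$, applied to a restricted Whittaker function, raises one parameter of $\pi$ by $1$. This forces the normalized integrals to vanish on an arrangement of linear subspaces, which bounds the pole order from above. For the lower bound, we lower the parameters until those that differ by integers coincide, apply a divided difference, and raise them again. The leading coefficient of the resulting integral is an intersection number on a flag variety, and we show that it is positive.

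Several of the tools are classical. The raising operators come from the Capelli comatrix, as in Gelfand--Tsetlin theory \cite{Mol2007}. Lemma~\ref{poly} is in the spirit of Pragacz's work on polynomials supported on degeneracy loci \cite{Pra1988}, and the intersection number is computed with the construction of Kempf and Laksov \cite{KL1974}.

Section~\ref{s2} contains the analytic preliminaries. Section~\ref{s3} describes the rank loci in $V(s_0)$, and Section~\ref{s4} develops the raising operators. We prove Theorem~\ref{main} in Section~\ref{s5}, and Theorems~\ref{class} and~\ref{lcm} in Section~\ref{s6}.

\section{Notation and Preliminaries}\label{s2}

Write $G_n=\GL_n$. Representations are Casselman--Wallach representations, induction is normalized, and $R$ denotes right translation and its derivative. We put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N_n(\C)$. Inequalities between complex numbers are used only when their difference is an integer.

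For $\lambda=(a;b)\in\C^n\times\C^n$ with $a-b\in\Z^n$, let $\pi_\lambda$ be the corresponding principal series. It is irreducible if and only if there is no pair $i,j$ for which $a_i-a_j$ and $b_i-b_j$ are both positive integers. In that case it does not depend on the order of the characters. The irreducible $\pi_\lambda$ are exactly the irreducible generic representations \cite{SV1980}. For $x\in\C^n$, put $\lambda+x=(a+x;b+x)$. If $\pi_\lambda$ is irreducible, so are the $\pi_T$, and so is $\pi_{\lambda+x}$ for small $x$. We call $\lambda$ \emph{separated} if $a_i-a_j\notin\Z$ for all $i\ne j$.

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. With $\delta_i\in\{0,1\}$ congruent to $a_i-b_i$ modulo $2$, we have
\begin{equation}\label{eq:L}
L(s,\pi_\lambda,\As)=\prod_i\Gamma_\R(s+a_i+b_i+\delta_i)\prod_{i<j}\Gamma_\C\bigl(s+\max(a_i+b_j,\,a_j+b_i)\bigr).
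\end{equation}
Thus the factor of $\{i,j\}$ has a pole at $s_0$ exactly when
\begin{equation}\label{eq:edge}
s_0+a_i+b_j\in\Z_{\le0},\qquad s_0+a_j+b_i\in\Z_{\le0},\qquad\text{and}\quad s_0+2a_i\in2\Z\ \text{ if }i=j .
\end{equation}
We use the following two results on Flicker integrals.

\begin{thm}\label{known}
Let $\pi$ be irreducible and generic.
\begin{enumerate}[label=$(\alph*)$]
\item \cite[Theorem~1]{BP2021} The quotient $I_n(s,W,\Phi)/L(s,\pi,\As)$ is entire.
\item \cite[Theorem~6.1]{JY2026} Its value at any $s_0$ is a nonzero continuous bilinear form on $\W(\pi)\times\Sch(\R^n)$.
\end{enumerate}
\end{thm}

For functions $W$ on $G_n(\C)$ and $\varphi$ on $G_k(\C)$, put
\[
W_{[k]}(g)=|\det g|_\C^{-(n-k)/2}W(\diag(g,1_{n-k})),\qquad
Z(s,\varphi)=\int_{N_k(\R)\backslash G_k(\R)}\varphi(g)|\det g|_\R^s\,dg .
\]
For $k<n$, put $I_k(s,W)=Z(s,W_{[k]})$.

Let $\mathcal A_N$ be the Fr\'echet space of smooth functions on $G_n(\C)$ that transform on the left by $\psi$, and all of whose right derivatives are $O(\|g\|^N)$. It is a smooth representation of moderate growth. Differentiation along the simple root groups shows that its elements decrease rapidly in the simple roots. Hence all the integrals above converge, and are continuous on $\mathcal A_N$, in a right half-plane that depends only on $N$.

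\begin{lemma}\label{descent}
Let $\pi$ be irreducible and generic, and let $1\le k<n$. The following three sets of functions have the same linear span: the $I_k(s,W)$; the family $\mathcal J_k(\pi)$; and the $I_{k+1}(s,W,\Phi)$ with $\Phi\in C_c^\infty(\R^{k+1}\smallsetminus\{0\})$. In particular, all these functions are entire multiples of $L(s,\pi,\As)$.
\end{lemma}

\begin{proof}
For $y\in(\sqrt{-1}\,\R)^k$, let $u(y)$ be the unipotent matrix with $y$ above the diagonal in column $k+1$. Replacing $W$ by $\int f(y)R(u(y))W\,dy$ multiplies $W_{[k]}(g)$ by $\int f(y)\psi(e_kgy)\,dy$. For real $g$ and Schwartz $f$, this factor is an arbitrary Schwartz function of $e_kg$. By the Dixmier--Malliavin theorem \cite{DM1978}, every $W$ is a finite sum of such integrals. So the first two spans agree.

Let $B\subset\mathrm{SL}_{k+1}(\R)$ be the group of matrices $\left(\begin{smallmatrix}D&0\\y&t\end{smallmatrix}\right)$ with $D=\diag(t^{-1},1,\dots,1)$. The map $b\mapsto e_{k+1}b$ identifies $B$ with $\R^k\times\R^\times$. For $\Phi$ compactly supported in this set, integration in stages over the mirabolic subgroup gives, for suitable measures,
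\[
I_{k+1}(s,W,\Phi)=I_k\Bigl(s,\int_B\Phi(e_{k+1}b)R(b)W\,d(e_{k+1}b)\Bigr).
\]
The Dixmier--Malliavin theorem for $B$ puts the first span inside the third. A partition of unity and translation by $\mathrm{SO}(k+1)$ give the reverse inclusion. The last assertion follows from Theorem~\ref{known}$(a)$ by descending induction on $k$.
\end{proof}

By a \emph{family at $\lambda$} we mean a holomorphic map $x\mapsto W_x$, from a neighborhood of $0\in\C^n$ to some $\mathcal A_N$, such that $W_x\in\W(\pi_{\lambda+x})$ whenever $\lambda+x$ is separated. In the compact picture, the Jacquet functional is entire in $x$ and nonzero for every $x$ \cite[Theorem~15.4.1]{Wal1992}. So the Jacquet integral $J_x(f_x)$ of a holomorphic section $f_x$ is a family. A section is \emph{flat} if it is constant in the compact picture.

\begin{lemma}\label{limit}
Let $W_x$ be a family at $\lambda$, with $\pi_\lambda$ irreducible. Then $W_x\in\W(\pi_{\lambda+x})$ for all $x$ in a neighborhood $\Omega$ of $0$. The quotients of $I_k(s,W_x,\Phi)$, and of $I_k(s,W_x)$ for $k<n$, by $L(s,\pi_{\lambda+x},\As)$ are holomorphic on $\C\times\Omega$.
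\end{lemma}

\begin{proof}
Choose $\Omega$ so that $\pi_{\lambda+x}$ is irreducible on it, and enlarge $N$ if necessary. On each $\mathrm U(n)$-isotypic component of the compact picture, $J_x$ is a continuous family of injective maps from a finite-dimensional space to $\mathcal A_N$. Separated points are dense, so for every $x\in\Omega$ each isotypic component of $W_x$ lies in the image of $J_x$. This image is closed by the Casselman--Wallach theorem \cite[Chapter~11]{Wal1992}, and hence contains $W_x$.

The quotients are jointly holomorphic for large $\operatorname{Re}s$. They are entire in $s$ for each $x\in\Omega$, by Theorem~\ref{known}$(a)$ and Lemma~\ref{descent}. Hartogs' lemma gives joint holomorphy on $\C\times\Omega$.
\end{proof}

The next lemma is a version in families of a standard fact; compare \cite[Section~14]{Jac2009}. A subscript $T$ denotes the coordinates indexed by $T$.

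\begin{lemma}\label{extend}
Let $|T|=k<n$ and $\Phi\in\Sch(\C^k)$. Let $W'_y$ be the Jacquet integral of an entire section of $\pi_{\lambda_T+y}$. Then there is a family $W_x$ at $\lambda$ with
\[
(W_x)_{[k]}(g)=W'_{x_T}(g)\Phi(e_kg).
\]
\end{lemma}

\begin{proof}
Order the characters so that those indexed by $T$ come last, and induce in stages through the parabolic subgroup $P$ of type $(n-k,k)$. Put $w=\left(\begin{smallmatrix}0&1_{n-k}\\1_k&0\end{smallmatrix}\right)$ and $u(Y)=\left(\begin{smallmatrix}1_k&Y\\0&1_{n-k}\end{smallmatrix}\right)$. On the open cell define
\[
f_x(wu(Y))=\phi(Y)\,v''\otimes v'_{x_T},
\]
where $\phi$ is a Schwartz function, $v'_y$ is the given section, and $v''$ is a flat section for the other characters. Extension by zero gives a smooth section that is entire in $x$. Let $W''_x$ be the Jacquet integral of $v''$. We have $wu(Y)\diag(g,1)=\diag(1,g)\,wu(g^{-1}Y)$, and the modulus character of $P(\C)$ is $|\det g|_\C^{-(n-k)}$ at $\diag(1,g)$. Therefore
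\[
J_x(f_x)_{[k]}(g)=W''_x(1)\,W'_{x_T}(g)\int\phi(Y)\psi^{-1}\bigl((gY)_{k1}\bigr)\,dY,
\]
first in the domain of convergence and then for all $x$. Choose $\phi$ so that the integral is $\Phi(e_kg)$, choose $v''$ with $W''_0(1)\ne0$, and divide by $W''_x(1)$.
\end{proof}

\section{Matchings and Determinantal Varieties}\label{s3}

Fix an irreducible $\pi=\pi_\lambda$. Twisting by $|\det|_\C^{s_0/2}$ moves $s_0$ to $0$. We therefore take $s_0=0$ until the end of Section~\ref{s5}, and write $V=V(0)$ and $d_k=d_k(0)$, with $d_0=0$.

Say that $i$ and $j$ are in the same \emph{class} if $a_i-a_j\in\Z$, and let $C(i)$ be the class of $i$. Number the characters so that each class is an interval on which $a_i-b_i$ is nonincreasing. The irreducibility criterion then gives
\begin{equation}\label{eq:order}
a_i\ge a_j\quad\text{and}\quad b_i\le b_j\qquad\text{if $i<j$ are in the same class}.
\end{equation}
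For $C=C(i)$, let $C^*=\{j:a_i+a_j\in\Z\}$. We call $C$ \emph{integral} if $a_i\in\Z$, and \emph{half-integral} if $a_i\in\frac12+\Z$. Put $\eta_i=1$ in the first case, $\eta_i=0$ in the second, and $\eta_i=\frac12$ otherwise. Let $p_i\ge1$ be the position of $i$ in its class, and set
\[
q_i=\#\{j:a_i+b_j\in\Z_{\le0}\},\qquad h_i=q_i-p_i+\eta_i,\qquad h(T)=\sum_{i\in T}h_i .
\]
By \eqref{eq:order}, $q_i$ is nondecreasing along a class. An index $j\in C(i)^*$ satisfies $a_i+b_j\le0$ exactly when $p_j\le q_i$.

The \emph{pole graph} $\mathcal G$ has vertices $1,\dots,n$, and its edges are the sets $\{i,j\}$ that satisfy \eqref{eq:edge}. Edges with $i=j$ are \emph{loops}. We write an edge as $(i,j)$ with $i\le j$, order the edges lexicographically, and write $|\mathcal G|=\dim V$ for their number. A \emph{matching} $M$ is a set of pairwise disjoint edges, possibly empty. Let $T(M)$ be its set of vertices, and call the sets $T(M)$ \emph{matchable}. For an edge $e$, let $D(e)$ be the set of edges $f\ge e$ that meet $e$, and put
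\[
\omega(M)=\Bigl|\bigcup_{e\in M}D(e)\Bigr| .
\]
The \emph{standard pairing} $M_T$ of a set $T$, when it exists, is defined as follows. In the integral class, each element of $T$ is paired with itself. In the half-integral class, the first element of $T$ is paired with the second, the third with the fourth, and so on. For any other class $C$, the $r$-th element of $T\cap C$ is paired with the $r$-th element of $T\cap C^*$.

\begin{lemma}\label{standard}
Let $M$ be a matching and $T=T(M)$. Then $M_T$ exists and is a matching, and $\omega(M)\le h(T)=\omega(M_T)$.
\end{lemma}

\begin{proof}
The involution $w$ of $T$ defined by $M$ maps $T\cap C$ onto $T\cap C^*$. Suppose that $C$ is not half-integral, and let $i$ and $j$ be the $r$-th elements of these two sets. Some $i'\le i$ in $T\cap C$ has $w(i')\ge j$. So $a_i+b_j\le a_{i'}+b_{w(i')}\le0$, and symmetrically $a_j+b_i\le0$.

If $C$ is half-integral, then $w$ has no fixed point in $C$. For odd $r$, one of the first $r$ elements of $T\cap C$ is therefore sent past the $r$-th. The same estimate shows that the $r$-th element $i$ and the next element $j$ satisfy $a_j+b_i\le a_i+b_j\le0$. Thus $M_T$ is a matching.

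Let $e=(v,j)$ be an edge. By \eqref{eq:order}, the edges of $D(e)$ through $v$ are the $(v,j')$ with $j'\in C(j)$ and $p_j\le p_{j'}\le q_v$. If $v\ne j$, the others are the $\{i,j\}$ with $i\in C(v)$ and $p_v<p_i\le q_j$, except that $i=j$ is omitted in the half-integral class. Hence $|D(e)|=h_v$ for a loop, $|D(e)|=h_v+h_j-1$ for any other edge of the integral class, and $|D(e)|=h_v+h_j$ in all remaining cases. This gives $\omega(M)\le h(T)$.

Finally, if $e<e'$ belong to $M_T$, any edge meeting both of them precedes $e'$. So the sets $D(e)$, $e\in M_T$, are disjoint, and $\omega(M_T)=h(T)$.
\end{proof}

The next two lemmas use the same induction. A \emph{stage} is a graph $\Gamma$ obtained from $\mathcal G$ by deleting some vertices and an initial segment of the edges. Define $V(\Gamma)$ and $\omega_\Gamma$ by the rules above. Let $e=(v,j)$ be the first edge of $\Gamma$, and let $\deg e$ be the number of edges of $\Gamma$ that meet it. Deleting the edge $e$ gives a stage $\Gamma'$, and deleting the vertices of $e$ gives a stage $\Gamma''$. We have
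\begin{equation}\label{eq:rec}
\omega_\Gamma(M)=
\begin{cases}\omega_{\Gamma'}(M),&e\notin M,\\ \deg e+\omega_{\Gamma''}(M\smallsetminus\{e\}),&e\in M.\end{cases}
\end{equation}
Note that if $v\ne j$, then $\Gamma$ has no loop at $v$.

\begin{lemma}\label{cells}
The space $V$ is a disjoint union of irreducible locally closed subsets $V_M$, indexed by the matchings, with $\dim V_M=\omega(M)$. For $X\in V_M$, the rows of $X$ that are not combinations of earlier rows are those indexed by $T(M)$.
\end{lemma}

\begin{proof}
We prove this for every stage, by induction on the number of edges. The locus $X_{vj}=0$ is $V(\Gamma')$. Suppose that $X_{vj}\ne0$. The principal submatrix on $e$ is invertible, since $X_{vv}=0$ if $v\ne j$. Let $X''$ be its Schur complement. It has the same symmetry as $X$. The difference $X''_{ii'}-X_{ii'}$ is a combination of
\[
X_{ij}X_{vi'},\qquad X_{iv}X_{ji'},\qquad X_{iv}X_{jj}X_{vi'}.
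\]
If the first product is nonzero, then $i>v$ and $i'>j$, because $e$ is the first edge. Hence
\[
a_i+b_{i'}\le a_v+b_{i'}\le0,\qquad a_{i'}+b_i\le a_j+b_i\le0 .
\]
The second product is symmetric to the first. The third can be nonzero only in the integral class, with $i,i'>v$. There $a_i+b_{i'}\le a_v+b_{i'}\le0$, and likewise with $i$ and $i'$ exchanged. Thus $X''\in V(\Gamma'')$, and the locus $X_{vj}\ne0$ is isomorphic to $\C^\times\times\C^{\deg e-1}\times V(\Gamma'')$. By \eqref{eq:rec}, this gives the cells and their dimensions.

Row $v$ is the first nonzero row of $X$, and row $j$ is the first with a nonzero entry in column $v$. So neither is a combination of earlier rows. Any other row, reduced modulo those of the rows $v,j$ that precede it, becomes a row of $X''$ bordered by zeros. The last assertion follows by induction.
\end{proof}

In particular, matrices in $V_M$ have rank $|T(M)|$. Lemmas~\ref{standard} and~\ref{cells} give
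\begin{equation}\label{eq:dk}
d_k=\max_{|T(M)|\le k}\omega(M)=\max\{h(T):T\text{ is matchable},\ |T|\le k\}.
\end{equation}
For an edge $e=(i,j)$ put $\ell_e(x)=x_i+x_j$, and let $\mathfrak z_M\subseteq\C^n$ be the common kernel of the $\ell_e$ with $e\in M$.

\begin{lemma}\label{poly}
Let $k\ge0$. A nonzero homogeneous polynomial $f$ on $\C^n$ that vanishes on $\mathfrak z_M$ whenever $|T(M)|>k$ has degree at least $|\mathcal G|-d_k$.
\end{lemma}

\begin{proof}
We prove this for every stage $\Gamma$, with $d_k(\Gamma)=\max_{|T(M)|\le k}\omega_\Gamma(M)$. It is clear if $\Gamma$ has no edge.

Suppose that $f$ does not vanish on $\ell_e=0$. Then $e$ has $c\le k$ vertices. Eliminating $x_j$ by the equation $\ell_e=0$ gives a nonzero polynomial that satisfies the hypothesis for $\Gamma''$ and $k-c$. By induction and \eqref{eq:rec},
\[
\deg f\ge|\Gamma|-\deg e-d_{k-c}(\Gamma'')\ge|\Gamma|-d_k(\Gamma).
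\]
Otherwise $f=\ell_ef'$. The form $\ell_e$ vanishes on $\mathfrak z_M$ only if $e\in M$, or if $M$ has loops at both $v$ and $j$. Neither happens for a matching of $\Gamma'$. So $f'$ satisfies the hypothesis for $\Gamma'$ and $k$, and $\deg f\ge1+|\Gamma'|-d_k(\Gamma')\ge|\Gamma|-d_k(\Gamma)$.
\end{proof}

\section{Capelli Operators and Whittaker Functions}\label{s4}

The complexified Lie algebra of $G_k(\C)$ is the sum of a holomorphic and an antiholomorphic copy of $\mathfrak{gl}_k$, with bases $E_{ij}$ and $\bar E_{ij}$. We view a central element $\zeta$ of its enveloping algebra as a polynomial $\zeta(\alpha;\beta)$, symmetric in $\alpha$ and in $\beta$, so that it acts on $\pi_{(\alpha;\beta)}$ by $\zeta(\alpha;\beta)$. Put
\[
Q_k(t)=\prod_{r=1}^k(\alpha_r-t),\qquad\bar Q_k(t)=\prod_{r=1}^k(\beta_r-t).
\]
These elements act on functions by right differentiation. For $k=0$ we put $Q_0=\bar Q_0=1$ and $W_{[0]}=W(1)$.

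\begin{lemma}\label{raise}
Let $0\le k<n$ and $1\le j\le n$. Let $\lambda^+$ be obtained from $\lambda$ by adding $1$ to $a_j$, where $\pi_\lambda$ need not be irreducible. For each family $W_x$ at $\lambda$, there is a family at $\lambda^+$ of the form
\[
W_x^+(g)=\sum_{l=1}^ng_{nl}\,\bigl(R(A_l)W_x\bigr)(g),
\]
with $A_l\in\mathcal U(\mathfrak{gl}_n)$ polynomial in $x$, such that
\[
(W^+_x)_{[k]}=Q_k(a_j+x_j)\,(W_x)_{[k]} .
\]
The conjugate construction adds $1$ to $b_j$ and gives the operator $\bar Q_k(b_j+x_j)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_n$ generate an exterior algebra, and put $\xi_i(u)=\sum_l\theta_l(E_{li}+u\delta_{li})$. The commutation relations give $\xi_i(u)\xi_{i'}(u-1)=-\xi_{i'}(u)\xi_i(u-1)$. Moreover,
\[
\xi_1(u)\xi_2(u-1)\cdots\xi_n(u-n+1)=\theta_1\cdots\theta_n\,Q_n\bigl(\tfrac{n-1}2-u\bigr)
\]
is the Capelli determinant; see \cite[Chapter~7]{Mol2007}. Take $u=\frac{n-1}2-a_j-x_j$. Let $\Xi$ be the product of $\xi_n,\dots,\xi_1$ in this order, with $\xi_{k+1}$ omitted and with successive arguments $u-1,\dots,u-n+1$. Define $A_l$ by $\theta_l\Xi=\theta_1\cdots\theta_nA_l$. Computing $\xi_i(u)\Xi$ by antisymmetry, we get
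\begin{equation}\label{eq:comatrix}
\sum_l(E_{li}+u\delta_{li})A_l=\pm\delta_{i,k+1}\,Q_n(a_j+x_j).
\end{equation}
The right side annihilates $\pi_{\lambda+x}$.

Suppose that $\lambda+x$ is separated, and let $v_1,\dots,v_n$ be the standard basis of column vectors. The representation $\pi_{\lambda+x}\otimes\C^n$ is filtered by the $n$ irreducible principal series obtained by adding $1$ to one $a_i$. The operator $\sum E_{li}\otimes E_{il}$ is half a difference of Casimir operators, and it acts on these pieces by the distinct scalars $a_i+x_i-\frac{n-1}2$. By \eqref{eq:comatrix}, $\sum_lR(A_l)W_x\otimes v_l$ lies in its eigenspace for $-u$, which is isomorphic to $\pi_{\lambda^++x}$. The map sending $W\otimes v$ to $g\mapsto W(g)\,e_ngv$ is continuous and equivariant, with values in some $\mathcal A_N$. By uniqueness of Whittaker models, $W_x^+\in\W(\pi_{\lambda^++x})$.

At a point $\diag(g,1_{n-k})$, only the term $l=n$ of $W_x^+$ survives, and $A_n$ comes from the terms of $\Xi$ that do not contain $\theta_n$. Let $i\ge k+2$ and $l<i$. At such a point, $R(E_{li})$ acts on any element of $\mathcal A_N$ by $c\,\delta_{l,i-1}$, where $c\ne0$ is the holomorphic derivative of $\psi$ at $0$. Reading $\Xi$ from the left, the factors $\xi_n,\dots,\xi_{k+2}$ thus contribute $c\theta_{n-1},\dots,c\theta_{k+1}$ in turn. The remaining factors give the Capelli determinant of size $k$ at $u-(n-k)$, which is $\pm Q_k(a_j+x_j+\frac{n-k}2)$. The twist in the definition of $W_{[k]}$ removes the shift $\frac{n-k}2$. It remains to divide the $A_l$ by $\pm c^{n-k-1}$.
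\end{proof}

We return to the irreducible $\pi=\pi_\lambda$ of Section~\ref{s3}. The first application is a vanishing statement.

\begin{prop}\label{vanish}
Let $1\le k<n$, and let $W_x$ be a family at $\lambda$. Let $f(x)$ be the value at $s=0$ of $I_k(s,W_x)/L(s,\pi_{\lambda+x},\As)$. Then $f$ vanishes on $\mathfrak z_M$, near $0$, for every matching $M$ with $|T(M)|>k$.
\end{prop}

\begin{proof}
If two loops of $M$ are joined by an edge of $\mathcal G$, replacing them by that edge enlarges $\mathfrak z_M$. So we may assume that no two loops of $M$ are joined. Since $f$ is holomorphic by Lemma~\ref{limit}, it is enough to consider a small $x\in\mathfrak z_M$ that satisfies no relation $x_i=\pm x_j$ other than those valid on all of $\mathfrak z_M$. Put $\mu=\lambda+x=(a';b')$. The edges of the pole graph of $\mu$ are exactly those of $M$. The loops of $M$ form the integral class of $\mu$, and all its other classes are singletons.

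Let $w$ be the involution defined by $M$. For $i\in T(M)$, put
\[
\Sigma_i=\{a'_i,\,a_i'+1,\dots,-b'_{w(i)}\},\qquad \zeta_i=\prod_{t\in\Sigma_i}Q_k(t).
\]
The sets $\Sigma_i$ are nonempty. They are pairwise disjoint, because two loops whose sets meet are joined by an edge. As there are more than $k$ of them, the polynomials $\zeta_i$ have no common zero in $\C^k/S_k$. The Nullstellensatz gives central elements $\zeta_i'$ with $\sum_i\zeta_i\zeta_i'=1$.

Let $\mu_i$ be obtained from $\mu$ by raising $a_i'$ to $1-b'_{w(i)}$. Then $\pi_{\mu_i}$ is irreducible. This is clear if $i$ is not a loop. If $i$ and $j$ are distinct loops, disjointness leaves two cases: either $a'_j\ge1-b'_i$ and $b'_j<b'_i$, or $a'_j<a'_i$ and $b'_j>b'_i$. Neither violates the irreducibility criterion for $\mu_i$. The pole graph of $\mu_i$ consists of the edges of $M$ that do not contain $i$.

Now $\zeta_i'(W_x)_{[k]}$ is the restriction of an element of $\W(\pi_\mu)$, which extends to a family at $\mu$. Repeated use of Lemma~\ref{raise}, followed by Lemma~\ref{limit}, gives $W_i\in\W(\pi_{\mu_i})$ with $(W_i)_{[k]}=\zeta_i\zeta_i'(W_x)_{[k]}$. Hence
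\[
I_k(s,W_x)=\sum_iI_k(s,W_i).
\]
By Lemma~\ref{descent}, the right side has a pole of order at most $|M|-1$ at $0$. But $L(s,\pi_\mu,\As)$ has a pole of order $|M|$ there. Thus $f(x)=0$.
\end{proof}

The second application constructs test vectors. Let $T$ be matchable. For each class $C$, put $F_C=\spn\{v_i:i\in C\}\subseteq\C^n$. Let $\Fl_T$ be the variety of collections $(U_r)_{r\in T}$ of subspaces $U_r\subseteq F_{C(r)}$, nested within each class, with
\[
\dim U_r=\#\{r'\in T\cap C(r):r'\ge r\}.
\]
Let $U_r^-$ be the next smaller subspace in the same class, or $0$ if there is none. Let $y_r$ be the first Chern class of the line bundle $\mathcal L_r=U_r/U_r^-$. Let $\mathcal P_T$ be the set of pairs $r\le r'$ in $T$ with $r'\in C(r)^*$, omitting $r=r'$ in the half-integral class. Put
\[
\Theta_T(s,y)=\frac{\prod_{r\in T}(-y_r)^{p_r-1}(s+y_r)^{|C(r)^*|-q_r}}{\prod_{(r,r')\in\mathcal P_T}(s+y_r+y_{r'})} .
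\]
Functions of $y$ are integrated over $\Fl_T$ by expanding them in powers of the nilpotent classes $y_r$.

\begin{prop}\label{test}
Let $T$ be matchable, with $1\le k=|T|<n$. There are $W\in\W(\pi)$ and a function $u(s,y)$, holomorphic and nonzero at the origin, such that for small $s\ne0$,
\[
I_k(s,W)=\int_{\Fl_T}u(s,y)\,\Theta_T(s,y).
\]
\end{prop}

\begin{proof}
Choose $\lambda^0=(a^0;b^0)$, constant on each class, with $a_j^0\le a_j$ and $b_j^0\le b_j$ for all $j$. Take $b^0$ so small that $a_i+b_j^0\le0$ whenever $j\in C(i)^*$. Let $\sigma_y$ be the principal series of $G_k(\C)$ with parameter $(a_T;b^0_T)+y$. Then $\sigma_0$ is irreducible, because $b^0$ is constant on classes. By \eqref{eq:L}, near the origin,
\begin{equation}\label{eq:Lsigma}
L(s,\sigma_y,\As)=(\text{a holomorphic unit})\cdot\prod_{(r,r')\in\mathcal P_T}(s+y_r+y_{r'})^{-1}.
\end{equation}

\emph{Step 1: data on $G_k$.}
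Start from the Jacquet integral of a flat section at $\lambda_T^0$ that is nonzero at $y=0$, $g=1$. Apply Lemma~\ref{raise} on $G_k$, with truncation index $0$, until $a_T^0$ has been raised to $a_T$. We obtain a family $W'_y\in\W(\sigma_y)$ with $W_0'(1)\ne0$, of the form
\begin{equation}\label{eq:form}
W'_y(g)=\sum_\iota P_\iota(e_kg)\,W_{\iota,y}(g).
\end{equation}
The sum is finite, the $P_\iota$ are polynomials, and the $W_{\iota,y}$ are Jacquet integrals of entire sections at $\lambda^0_T$. Right translation preserves this form, and the translates of $W'_0$ span a dense subspace of $\W(\sigma_0)$.

Consider the Schwartz functions on $\C^k$ given by
\[
\Phi(z)=P(\bar z)\,e^{-\sum\bar z_i^2}\,\vartheta(\operatorname{Im}z),
\]
where $P$ is a polynomial and $\vartheta\in C_c^\infty(\R^k)$ equals $1$ near $0$. They are antiholomorphic near $\R^k$, and their restrictions are dense in $\Sch(\R^k)$. Put $\varphi_y(g)=W'_y(g)\Phi(e_kg)$. By Theorem~\ref{known}$(b)$ and Lemma~\ref{limit}, after translating $W'_y$ we can choose $\Phi$ so that
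\begin{equation}\label{eq:unit}
Z(s,\varphi_y)/L(s,\sigma_y,\As)\ \text{ is holomorphic and nonzero at the origin.}
\end{equation}

\emph{Step 2: the action of the center.}
We claim that, for every central element $\zeta$ and large $\operatorname{Re}s$,
\begin{equation}\label{eq:center}
Z(s,\zeta\varphi_y)=\zeta(a_T+y;\,-a_T-y-s)\,Z(s,\varphi_y),
\end{equation}
where $s$ is subtracted from each coordinate. The $E_{ij}$ annihilate $\Phi(e_kg)$ near $G_k(\R)$. There, a central element of the holomorphic copy acts on $\varphi_y$ by its value at $a_T+y$. Next, for any derivative $\varphi$ of $\varphi_y$, invariance of the measure under $G_k(\R)$ gives
\[
Z(s,\bar E_{ij}\varphi)=Z\bigl(s,(-E_{ij}-s\delta_{ij})\varphi\bigr).
\]
The two copies of $\mathfrak{gl}_k$ commute. So inside $Z(s,\cdot)$, an antiholomorphic element may be replaced by its image under the anti-homomorphism $\bar E_{ij}\mapsto-E_{ij}-s\delta_{ij}$. On central elements this is the substitution $\beta=-\alpha-s$. The claim follows.

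\emph{Step 3: a divided difference.}
By \eqref{eq:form} and Lemma~\ref{extend}, there is a family $W^1_x$ at $\lambda^0$ with $(W^1_x)_{[k]}=\varphi_{x_T}$. Let $\mathfrak S\subseteq S_n$ be the group preserving each class. Let $\Delta(x)$ be the product of the $x_i-x_j$ over $i<j$ in the same class. For a polynomial $\varrho$ to be chosen, put
\[
W^2_x=\Delta(x)^{-1}\sum_{w\in\mathfrak S}\sgn(w)\,\varrho(wx)\,W^1_{wx}.
\]
This is holomorphic, since the sum is alternating. It is a family at $\lambda^0$, since $\mathfrak S$ fixes $\lambda^0$. Raising $\lambda^0$ to $\lambda$ by Lemma~\ref{raise}, we get a family $W^3_x$ at $\lambda$ with $(W^3_x)_{[k]}=\zeta_x(W^2_x)_{[k]}$, where
\[
\zeta_x=\prod_{j=1}^n\Bigl(\prod_{t=a_j^0}^{a_j-1}Q_k(t+x_j)\prod_{t=b_j^0}^{b_j-1}\bar Q_k(t+x_j)\Bigr).
\]
Put $W=W_0^3$. It lies in $\W(\pi)$ by Lemma~\ref{limit}.

\emph{Step 4: evaluation.}
By \eqref{eq:center}, for large $\operatorname{Re}s$ we have $I_k(s,W^3_x)=\Delta(x)^{-1}\sum_w\sgn(w)H(s,x,wx)$, where
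\[
H(s,x,y)=\varrho(y)\,\zeta_x(a_T+y_T;-a_T-y_T-s)\,Z(s,\varphi_{y_T}).
\]
The function $\Delta(x)^{-1}\sum_w\sgn(w)H(s,x',wx)$ is holomorphic in $(x',x)$, so we may set $x'=0$ before letting $x$ tend to $0$. Let $\Fl$ be the product of the complete flag varieties of the $F_C$, with Chern roots $y_1,\dots,y_n$. We label these so that the $y_r$ with $r\in T$ come from $\Fl_T$. Integration over $\Fl$ is, up to sign, the divided difference evaluated at $0$. Hence
\[
I_k(s,W)=\pm\int_{\Fl}H(s,0,y).
\]
The right side is a finite combination of $y$-derivatives at $y=0$, so the identity continues meromorphically in $s$.

The polynomial $\zeta_0(a_T+y_T;-a_T-y_T-s)$ is a product of factors $a_r+y_r-t$ and $-a_r-y_r-s-t$. We list those that vanish at the origin. The factor $y_r$ occurs once for each $j\in C(r)$ with $a_j>a_r$. By \eqref{eq:order}, the number $p'_r$ of such $j$ is at most $p_r-1$. The factor $-(s+y_r)$ occurs once for each $j\in C(r)^*$ with $a_r+b_j>0$, that is, $|C(r)^*|-q_r$ times.

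Take $\varrho=\varrho_1\prod_{r\in T}y_r^{p_r-1-p'_r}$, where $\varrho_1$ is a polynomial in the $y_j$, $j\notin T$, with integral $1$ along the fibers of $\Fl\to\Fl_T$. The proposition now follows from \eqref{eq:Lsigma} and \eqref{eq:unit}.
\end{proof}

\section{Proof of the Main Theorem}\label{s5}

It remains to choose $T$ so that the integral in Proposition~\ref{test} has a nonzero leading term.

\begin{prop}\label{positive}
Suppose that $d_k>d_{k-1}$. Among the matchable sets $T$ with $|T|\le k$ and $h(T)=d_k$, choose one for which $\sum_{r\in T}r$ is largest. Then $|T|=k$, and
\[
\int_{\Fl_T}\Theta_T(s,y)=c\,s^{-d_k}\qquad\text{with }c>0.
\]
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:dk}. Identify a matrix $X$ with $\sum X_{ij}v_i\otimes v_j$. Let $\widetilde V\supseteq V$ be the space of $X\in\bigoplus_CF_C\otimes F_{C^*}$ with $X_{ji}=\varepsilon_iX_{ij}$. For a point of $\Fl_T$, let $U=\sum_rU_r$, a space of dimension $k$. The spaces $\widetilde V\cap(U\otimes U)$ form a vector bundle $\mathcal V$ on $\Fl_T$, and the projection $\mathrm{pr}\colon\mathcal V\to\widetilde V$ is proper. Let $\C^\times$ act by scaling $X$, with equivariant parameter $s$. The equivariant Euler class of $\mathcal V$ is the denominator of $\Theta_T$.

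Let $Y\subseteq\mathcal V$ be defined by the following conditions for all $r\in T$:
\begin{itemize}
\item[$(A_r)$] $U_r\subseteq\spn\{v_j:j\ge r\}$.
\item[$(B_r)$] If a linear form $\xi$ on $F_{C(r)}$ vanishes on $U_r^-$, then $(\xi\otimes1)X$ lies in the span of the $v_j$ with $j\in C(r)^*$ and $p_j\le q_r$.
\end{itemize}
Impose the $(A_r)$ in decreasing order of $r$. Each is then the vanishing of a section of $\mathcal L_r^\vee\otimes\C^{p_r-1}$. Impose the $(B_r)$ in increasing order. Since $q_r$ is nondecreasing along a class, each is then the vanishing of a section of $\mathcal L_r\otimes\C^{|C(r)^*|-q_r}$ of weight one. The successive localized top Chern classes \cite[Section~14.1]{Ful1998} give an equivariant cycle class $\gamma$ on $Y$, whose class in $\mathcal V$ is the numerator of $\Theta_T$.

Put $k_C=|T\cap C|=|T\cap C^*|$, and write $\eta_C$ for the value of $\eta_i$ on $C$. Then
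\[
\dim\Fl_T=\sum_C\Bigl(k_C|C|-\frac{k_C(k_C+1)}2\Bigr),\qquad
|\mathcal P_T|=\sum_C\Bigl(\frac{k_C(k_C-1)}2+\eta_Ck_C\Bigr).
\]
Also $\sum_Ck_C|C|=\sum_Ck_C|C^*|$. Subtracting the ranks of the bundles above, we find
\begin{equation}\label{eq:vdim}
\dim\gamma=\dim\Fl_T+|\mathcal P_T|-\sum_{r\in T}\bigl(p_r-1+|C(r)^*|-q_r\bigr)=h(T)=d_k .
\end{equation}

Next, $\mathrm{pr}(Y)\subseteq V$. Indeed, fix an index $i$, and let $r$ be the last element of $T\cap C(i)$ with $r\le i$. If there is none, row $i$ of $X$ is zero by the conditions $(A)$. Otherwise the $i$-th coordinate vanishes on $U_r^-$, and $(B_r)$ gives $X_{ij}=0$ unless $p_j\le q_r\le q_i$. Thus $X_{ij}\ne0$ implies $a_i+b_j\le0$, and by the symmetry of $X$ we get $X\in V$.

So $\mathrm{pr}(Y)$ lies in the locus of rank at most $k$ in $V$, a cone of dimension $d_k$. By Lemma~\ref{cells},
\[
\mathrm{pr}_*\gamma=\sum_Mn_M\,[\overline V_M],\qquad n_M\in\Z,
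\]
where $M$ runs over the matchings with $|T(M)|\le k$, $\omega(M)=d_k$ and $V_M\subseteq\mathrm{pr}(Y)$. Such an $M$ has $|T(M)|=k$, since $d_{k-1}<d_k$. It has $h(T(M))=d_k$, by Lemma~\ref{standard} and \eqref{eq:dk}.

At a point of $Y$ over $X\in V_M$, the space $U$ is the column space of $X$. By Lemma~\ref{cells}, $T(M)$ is the set of positions of the first nonzero coordinates of the nonzero vectors of $U$. The conditions $(A)$ then show that, in each class, $T(M)$ is termwise at least $T$. Our choice of $T$ forces $T(M)=T$.

Conversely, let $T(M)=T$ and $X\in V_M$. Then exactly one point of $Y$ lies over $X$. Indeed, $(A_r)$ forces $U_r=U\cap\spn\{v_j:j\in C(r),\ j\ge r\}$, and this space has the required dimension. A form that vanishes on $U_r^-$ agrees on $U\cap F_{C(r)}$ with a combination of the coordinates $i\le r$ of that class. Since $q_i\le q_r$ for these $i$, condition $(B_r)$ holds.

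Hence the sum runs over the $M$ with $T(M)=T$ and $\omega(M)=d_k$, and $M_T$ is one of them. Over a general point of each such $\overline V_M$, the scheme $Y$ has the expected dimension \eqref{eq:vdim}. There it is a local complete intersection in $\mathcal V$, and $\gamma$ is its fundamental cycle. So every $n_M$ is positive. Finally, the localization formula for the proper map $\mathrm{pr}$ gives
\[
\int_{\Fl_T}\Theta_T=\frac{\mathrm{pr}_*\gamma}{s^{\dim\widetilde V}}=\sum_Mn_M\deg(\overline V_M)\,s^{-d_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=n$ this is Theorem~\ref{known}. Let $k<n$. By Lemma~\ref{descent}, it suffices to consider the integrals $I_k(s,W)$.

Given $W\in\W(\pi)$, let $W_x$ be the family defined by the flat section through $W$, and let $f$ be as in Proposition~\ref{vanish}. For $x=(t,\dots,t)$ we have $W_x=|\det|_\C^tW$. Therefore
\[
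I_k(s,W)=f(s/2,\dots,s/2)\,L(s,\pi,\As)
\]
near $s=0$. By Proposition~\ref{vanish}, each homogeneous part of $f$ vanishes on $\mathfrak z_M$ whenever $|T(M)|>k$. By Lemma~\ref{poly}, $f$ vanishes at $0$ to order at least $|\mathcal G|-d_k$. Since $L(s,\pi,\As)$ has a pole of order $|\mathcal G|$, the pole of $I_k(s,W)$ has order at most $d_k$.

We show by induction on $k$ that this order is attained. If $d_k=0$ there is nothing to prove. If $d_k=d_{k-1}>0$, we use the fact that the span of $\mathcal J_k(\pi)$ contains $\mathcal J_{k-1}(\pi)$, by Lemma~\ref{descent}. If $d_k>d_{k-1}$, take $T$ as in Proposition~\ref{positive} and $W$ as in Proposition~\ref{test}. By homogeneity, a term of degree $l$ in the Taylor series of $u$ contributes a multiple of $s^{l-d_k}$. Hence
\[
I_k(s,W)=c\,u(0,0)\,s^{-d_k}+O(s^{1-d_k}),\qquad c\,u(0,0)\ne0 .\qedhere
\]
\end{proof}

\section{Exceptional Poles and Exceptional \texorpdfstring{$L$}{L}-factors}\label{s6}

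\begin{proof}[Proof of Theorem~\ref{class}]
We first show that $s_0$ is exceptional of some level if and only if $d_{n-1}(s_0)<d_n(s_0)$. By Lemma~\ref{descent} and Theorem~\ref{main}, this inequality holds exactly when $s_0$ is a pole and $B_{s_0}$ vanishes on $\W(\pi)\times C_c^\infty(\R^n\smallsetminus\{0\})$. This is also true for $n=1$, where such test functions give entire integrals. An exceptional pole clearly has this vanishing property. Conversely, if the property holds, the distributions $B_{s_0}(W,\cdot)$ are supported at $0$. Their orders are bounded, because $B_{s_0}$ is continuous. So $B_{s_0}$ vanishes on $\W(\pi)\times\Sch^{m+1}$ for some $m\ge0$, and the least such $m$ is the level.

Since $V(s_0)$ is a linear space, $d_{n-1}(s_0)<d_n(s_0)$ holds exactly when it contains an invertible matrix. To find the level, let $t>0$ act as a scalar matrix. It acts on $\pi$ by $t^{\sum(a_i+b_i)}$ and on $\Sch^m/\Sch^{m+1}$ by $t^m$, while it multiplies $B_{s_0}$ by $t^{-ns_0}$. This proves $(i)\Leftrightarrow(iii)$.

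By Lemma~\ref{cells}, $V(s_0)$ contains an invertible matrix exactly when $\{1,\dots,n\}$ is matchable. In view of \eqref{eq:edge}, this gives $(iii)\Leftrightarrow(iv)$. Lemma~\ref{standard} shows that $w$ may be taken to be the standard pairing. Finally, $(i)\Leftrightarrow(ii)$ is \cite[Theorem~1.1]{Yad2026}.
\end{proof}

We keep the numbering \eqref{eq:order}, which is unaffected by twisting. Write $\pord_z$ for the order of the pole at $z$. For a nonempty set $T$ and $z\in\C$, put
\[
\nu_T(z)=\sum_{i\in T}\Bigl(\#\{j\notin T:z+a_i+b_j\in\Z_{\le0}\}-\#\{j\notin T:j<i,\ a_i-a_j\in\Z\}\Bigr).
\]
Define
\[
d_{\rm ex}(z;T)=\begin{cases}\pord_zL(s,\pi_T,\As)+\nu_T(z),&z\text{ an exceptional pole of }\pi_T,\\0,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{dex}
The point $z$ is an exceptional pole of $\pi_T$ if and only if $T$ is matchable in the pole graph of $\pi$ at $z$. In that case $d_{\rm ex}(z;T)=h(T)\ge1$, where $h$ is computed at $z$.
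\end{lemma}

\begin{proof}
The pole graph of $\pi_T$ is the subgraph induced on $T$, so the first assertion follows from Theorem~\ref{class}. Let $h'$ be the function $h$ for $\pi_T$. By definition, $h(T)=h'(T)+\nu_T(z)$. The open cell of the matrix space of $\pi_T$ consists of invertible matrices, so its matching covers $T$. Lemmas~\ref{standard} and~\ref{cells} then give $h'(T)=\pord_zL(s,\pi_T,\As)$. Also $h(T)=\omega(M_T)\ge1$.
\end{proof}

Replacing $z$ by $z-2$ deletes no edge, preserves the $\eta_i$, and does not decrease the $q_i$. Hence each of the functions $d=d_k$ and $d=d_{\rm ex}(\,\cdot\,;T)$ satisfies $d(z-2)\ge d(z)$. Each is bounded, and is supported on finitely many progressions $z_0-2\Z_{\ge0}$. Therefore
\[
\prod_{z\in\C}\Gamma_\R(s-z)^{d(z)-d(z+2)}
\]
is a finite product, and it is the only finite product of $\Gamma_\R$-factors with pole order $d(z)$ at every $z$. We denote it by $L_k(s,\pi,\As)$ when $d=d_k$, and by $L_{\rm ex}(s,\pi,T)$ when $d=d_{\rm ex}(\,\cdot\,;T)$. Following \cite[Section~5]{Yad2026}, the l.c.m.\ of finitely many products of inverse $\Gamma_\R$-factors is the product of this kind whose order of vanishing at each point is the maximum of theirs.

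\begin{proof}[Proof of Theorem~\ref{lcm}]
By Theorem~\ref{main}, the quotients are entire, and they have no common zero at a point $z$ with $d_k(z)>0$. Suppose that $d_k(z)=0$. For $\Phi\in C_c^\infty(\R^\times)$, the integral $I_1(s,W,\Phi)$ is entire. It is nonzero at $z$ if $W(1)\ne0$ and $\Phi$ is a bump function close to $1$. By Lemma~\ref{descent} it lies in the span of $\mathcal J_k(\pi)$, so $z$ is not a common zero.

By \eqref{eq:dk} and Lemma~\ref{dex},
\[
d_k(z)=\max_{1\le|T|\le k}d_{\rm ex}(z;T)
\]
for all $z$, which is the l.c.m.\ formula. Finally, $L_n(s,\pi,\As)$ and $L(s,\pi,\As)$ are products of $\Gamma_\R$-factors with the same pole orders, so they are equal.
\end{proof}

If $\pi$ is in general position, all classes are singletons. At an exceptional pole $z$ of $\pi_T$, the only $j$ with $z+a_i+b_j\in\Z$ is then the partner of $i$ in $T$, so $\nu_T(z)=0$. Thus $L_{\rm ex}(s,\pi,T)$ is the exceptional factor of $\pi_T$ defined in \cite[Section~5]{Yad2026}. It is shown there that the $\pi_T$ are the constituents of the derivatives of $\pi$. We therefore recover \cite[Theorem~1.2]{Yad2026}.

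\begin{example}\label{ex}
Let $\pi=1\times\cdots\times1$. Then $V(z)$ is the space of all symmetric matrices for even integers $z\le0$, the space of all skew-symmetric matrices for odd integers $z<0$, and zero otherwise. With $r=\lfloor k/2\rfloor$, we obtain
\[
L_k(s,\pi,\As)=\Gamma_\R(s)^{kn-k(k-1)/2}\,\Gamma_\R(s+1)^{r(2n-2r-1)} .
\]
Take $n=3$ and $z=-1$. The $L$-function has a triple pole, which is not exceptional because skew-symmetric matrices of size $3$ are singular. By the Casselman--Osborne theorem \cite{CO1975}, each irreducible constituent of the first or second derivative has infinitesimal character zero, so it is $1\times1$ or $1$. The Asai $L$-functions of these have at most a simple pole at $-1$. Thus the formula of \cite[Theorem~1.2]{Yad2026} does not extend to $\pi$ as it stands. In Theorem~\ref{lcm} the triple pole comes from $T=\{1,2\}$, for which $\nu_T(-1)=2$.
\end{example}

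\end{document}
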